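\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\OA}{\Omega^*}
\newcommand{\DOA}{\partial^*\Omega}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CB}{{\bf C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\tp}{^{\rm top}}
\newcommand{\diam}{\operatorname{diam}}
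\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\par{\it Proof.} }
\newcommand{\bx}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\large\bf The exact range of the Finiteness Principle\\ for the boundary values of $C^m$-functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shvartsman proved a Finiteness Principle for the boundary values of $C^2$-functions on an arbitrary domain in $\R^n$. We find all orders of smoothness for which such a principle is true. For $n\ge2$, it holds for $C^m$-functions if and only if $m\le3$ or $(m,n)=(4,2)$. More generally, if the derivatives of order less than $s$ are prescribed on the boundary, it holds exactly when $m\le 2s+1$ for $n\ge3$, and exactly when $m\le3s+1$ for $n=2$. In this range we give an explicit finiteness number, and the constants do not depend on the domain. Outside it we construct a bounded domain on which the principle fails for every finiteness number.
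\end{abstract}

\section{Introduction.}

\subsection{The boundary trace problem for $C^m(\Om)$.}

Let $\Om\subsetneq\R^n$ be a domain, with no regularity assumed. We write $C^m(\Om)$ for the space of $m$ times continuously differentiable functions whose derivatives of order $m$ are bounded, and $\CB^m(\Om)$ for the subspace in which the derivatives of lower order are bounded too. Put
$$
\|F\|_{C^m(\Om)}=\sum_{|\al|=m}\sup_\Om|\partial^\al F|,\qquad
\|F\|_{\CB^m(\Om)}=\sum_{|\al|\le m}\sup_\Om|\partial^\al F|.
$$

Boundary values are understood as in \cite{S24}; see also \cite{V,S10}. Let $d(x,y)$ be the infimum of the Euclidean lengths of paths from $x$ to $y$ in $\Om$, and let $(\OA,d)$ be the completion of $(\Om,d)$. The set $\DOA=\OA\setminus\Om$ is the {\it split boundary}. The identity of $\Om$ extends to a $1$-Lipschitz map $\ell:\OA\to\R^n$.

If $F\in C^m(\Om)$, its derivatives of order less than $m$ extend continuously to $\OA$ (Section 2.1). For $1\le s\le m$, {\it data of order $s$} are a family $f=(f_\al)_{|\al|<s}$ of real functions on $\DOA$. We say that $F$ {\it has the data $f$ on} $E\subset\DOA$ if $\partial^\al F=f_\al$ on $E$ for $|\al|<s$. The case $s=1$ is that of ordinary boundary values.

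Let $X$ be $C^m(\Om)$ or $\CB^m(\Om)$. The {\it Finiteness Principle with number $N$ and constant $\gamma$} is the following assertion about all data $f$ of order $s$ and all $\lambda>0$.
\begin{quote}
(FP)\ \ {\it If for each $E\subset\DOA$ with $\#E\le N$ some $F_E\in X$ with $\|F_E\|_X\le\lambda$ has the data $f$ on $E$, then some $F\in X$ with $\|F\|_X\le\gamma\lambda$ has the data $f$ on $\DOA$.}
\end{quote}

\begin{problem}\label{PR}
{\em For which $m,n,s$ are there $N$ and $\gamma$ such that (FP) holds on every domain $\Om\subsetneq\R^n$?}
\end{problem}

\subsection{Earlier results.}

For restrictions of functions defined on all of $\R^n$, the question goes back to Whitney \cite{W}. Shvartsman \cite{S87} proved the principle for $m=2$, with the sharp number $3\cdot2^{n-1}$. Fefferman \cite{F1,F2} proved it for all $m$ and $n$. Bierstone and Milman \cite{BM} and Shvartsman \cite{S08} reduced Fefferman's number to $2^D$, where $D=\binom{n+m-1}{n}$.

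For arbitrary domains, Shvartsman \cite{S24} proved (FP) for $m=2$, $s=1$, again with the sharp number $3\cdot2^{n-1}$. His proof finds the gradient of $F$ as a Lipschitz selection, and is specific to second derivatives. Fefferman's theorem does not apply to this problem, because $(\OA,d)$ can be very far from a subset of a Euclidean space.

\subsection{Main results.}

In view of Fefferman's theorem one might expect (FP) to hold for all $m$. It does hold beyond $m=2$, but only in a finite range.

\begin{theorem}\label{MAIN}
Let $1\le s\le m$, and suppose that
\begin{equation}\label{RANGE}
m\le 2s+1,\qquad\text{or}\qquad n=2\ \text{ and }\ m\le3s+1.
\end{equation}
Then {\rm(FP)} holds for $C^m(\Om)$ and for $\CB^m(\Om)$ on every domain $\Om\subsetneq\R^n$, with $\gamma=\gamma(m,n)$ and
$$
N=2^{D_s+1},\qquad\text{where}\quad D_s=\binom{n+m-1}{n}-\binom{n+s-1}{n}.
$$
\end{theorem}

\begin{theorem}\label{NEG}
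Let $n\ge2$, and suppose that \eqref{RANGE} fails. Then there are a bounded domain $\Om\subset\R^n$ and continuous data $f$ of order $s$ with the following properties.

{\rm(i)} For every $N$ there is $\lambda_N<\infty$ such that, for each $E\subset\DOA$ with $\#E\le N$, some $F_E$ with $\|F_E\|_{\CB^m(\Om)}\le\lambda_N$ has the data $f$ on $E$.

{\rm(ii)} No $F\in C^m(\Om)$ has the data $f$ on $\DOA$.
\end{theorem}

\begin{corollary}
For $n\ge2$, the Finiteness Principle for the boundary values of $C^m$-functions holds on all domains in $\R^n$ if and only if $m\le3$ or $(m,n)=(4,2)$.
\end{corollary}

The obstruction is a long passage folded into a small Euclidean ball. Let $B(x,r)$ denote an open ball in $(\OA,d)$, and $\BB(x,r)$ an open Euclidean ball.

\begin{definition}
{\em Let $y\in\Om$, $u>0$ and $K\ge1$. Let $W(y,u)$ be the component of $\Om\cap\BB(y,u)$ containing $y$. The pair $(y,u)$ is {\it $K$-tame} if $W(y,u)\subset B(y,Ku)$.}
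\end{definition}

This condition compares the inner diameter metric with the inner length metric. It is akin to the Lipschitz light condition of Cheeger and Kleiner \cite{CK}.

\begin{theorem}\label{TAME}
If all pairs $(y,u)$ are $K$-tame, then {\rm(FP)} holds on $\Om$ for both spaces and all $1\le s\le m$, with $N=2^{D_s+1}$ and $\gamma=\gamma(m,n,K)$.
\end{theorem}

Theorem \ref{TAME} covers $n=1$, so the three theorems settle Problem \ref{PR}. For $s=1$ our number equals the Euclidean bound $2^D$ of \cite{BM,S08}. We do not determine the least possible $N$; for $m=2$ the number in \cite{S24} is smaller than ours by the factor $3/4$.

The proof of Theorem \ref{MAIN} rests on a dichotomy, proved in Section 4. Under \eqref{RANGE}, at each point and scale either the domain is tame, or the data determine a jet once its terms of top degree are known. In Section 3 we solve the problem at tame scales by a version of Fefferman's induction. In Section 5 we choose the top degree terms by the Lipschitz selection theorem of Fefferman and Shvartsman \cite{FS}, and patch the local solutions. In Section 6 we prove Theorem \ref{NEG} by building a domain whose trace problem imitates interpolation by splines.

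\section{Notation and preliminaries.}

\subsection{Jets.}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $m$ and $n$. For $y\in\Om$ put $\delta(y)=\dist(y,\partial\Om)=d(y,\DOA)$.

Let $\Pc$ be the space of polynomials of degree less than $m$, and $\Mc$ the set of multi-indices of order less than $m$. Thus $\dim\Pc=\#\Mc=D$. A polynomial is evaluated at $x\in\OA$ by evaluating it at $\ell(x)$. For $P\in\Pc$ put
$$
c_\al(P;x,r)=r^{|\al|-m}\,\partial^\al P(x)/\al!,\qquad |P|_{x,r}=\max_{\al\in\Mc}|c_\al(P;x,r)|,
$$
and $\|P\|_{x,y}=\max\{|P|_{x,d(x,y)},|P|_{y,d(x,y)}\}$. An inequality $\|P\|_{x,x}\le M$ will mean that $P=0$. We have
\begin{equation}\label{SCALE}
(r/R)^m|P|_{x,r}\le|P|_{x,R}\le(r/R)|P|_{x,r}\qquad(r\le R).
\end{equation}
If $d(x,y)\le Ar$ and $d(x,z)\le Ar$, Taylor's formula gives
\begin{equation}\label{MOVE}
\begin{split}
|c_\al(P;y,r)-c_\al(P;x,r)|&\le C(A)\,\frac{d(x,y)}r\,|P|_{x,r},\\
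|P|_{z,r}&\le C(A)\,\frac{d(x,y)}r\,\|P\|_{x,y}.
\end{split}
\end{equation}
We shall often use \eqref{SCALE} and \eqref{MOVE} without mention.

Let $J_xF\in\Pc$ be the Taylor polynomial of $F\in C^m(\Om)$ at $x$. Differentiating $J_wF$ in $w$, we get, for any piecewise smooth path $\Pi\subset\Om$ from $x$ to $y$,
\begin{equation}\label{PATH}
(J_yF-J_xF)(\xi)=\sum_{|\beta|=m-1}\frac1{\beta!}\int_\Pi(\xi-w)^\beta\,\langle\nabla\partial^\beta F(w),dw\rangle,\qquad\xi\in\R^n.
\end{equation}
Consequently
\begin{equation}\label{TAYLOR}
\|J_xF-J_yF\|_{x,y}\le C\|F\|_{C^m(\Om)}.
\end{equation}
So $x\mapsto J_xF$ extends continuously to $\OA$, and \eqref{TAYLOR} persists there. The argument is local: it defines $J_xF$ on an open set $U\subset\OA$ whenever $F\in C^m(U\cap\Om)$.

\subsection{Selections and refinements.}

Let $G$ assign to points $x\in\OA$ convex sets $G(x)\subset\Pc$. An {\it $M$-selection of $G$ on $S$} is a family $P_x\in G(x)$, $x\in S$, with $\|P_x-P_y\|_{x,y}\le M$ for all $x,y\in S$. The next lemma and its proof are due to Shvartsman \cite{S08} when $S\subset\R^n$.

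\begin{lemma}\label{WEAK}
Let $S\subset\OA$ have $p$ points, and let $\dim G(x)\le b$ on $S$. If $G$ has an $M$-selection on each subset of $S$ with at most $2^{b+1}$ points, then it has a $C(p)M$-selection on $S$.
\end{lemma}
\pf The set $S$ has a spanning tree whose path metric is at most $C(p)\,d$ and which has a vertex $v$ of degree at least $\log_2p$. Indeed, split $S$ into two nonempty parts at distance at least $\diam S/p$ from each other. Build such trees on both parts, and join the distinguished vertex of the larger part to any point of the other.

Now induct on $p>2^{b+1}$. Deleting $v$ leaves at least $b+2$ branches $S_i$. Let $K_i\subset G(v)$ be the convex set of values at $v$ of the $C(p-1)M$-selections on $S_i\cup\{v\}$. By induction, any $b+1$ of the $K_i$ intersect, so by Helly's theorem all of them do. This gives $P_x\in G(x)$, $x\in S$, with $\|P_x-P_y\|_{x,y}\le C(p-1)M$ along each edge. Sum along the paths of the tree, using \eqref{MOVE}.\bx

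Following \cite{FIL}, define the {\it $M$-refinement} $G'$ of $G$ by
$$
G'(x)=\{P\in G(x):\text{ for each }y\in\OA\text{ there is }P'\in G(y)\text{ with }\|P-P'\|_{x,y}\le M\}.
$$
Refinement preserves closedness and convexity.

\begin{lemma}\label{HELLY}
Let the sets $G(x)$ be compact and convex. If $G$ has an $M$-selection on every set of at most $p(D+1)+1$ points, then $G'$ has one on every set of at most $p$ points.
\end{lemma}
\pf Let $\#S\le p$. For $y\in\OA$, the restrictions to $S$ of the $M$-selections of $G$ on $S\cup\{y\}$ form a compact convex subset of $\Pc^S$. Any $pD+1$ of these subsets intersect. Helly's theorem gives a common point, which is an $M$-selection of $G'$.\bx

Fix data $f$ of order $s$. Put $\Gamma_0(x)=\Pc$ for $x\in\Om$, and
$$
\Gamma_0(\om)=\{P\in\Pc:\partial^\al P(\om)=f_\al(\om)\text{ for }|\al|<s\},\qquad\om\in\DOA.
$$
The last set has dimension $D_s$. Let $\Gamma_k(\cdot,M)$ be the result of $k$ successive $M$-refinements of $\Gamma_0$. Let $\sigma_k$ be the same object for the zero data and $M=1$. The sets $\sigma_k(x)$ are closed, convex and symmetric. By induction on $k$,
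\begin{equation}\label{ADD}
\Gamma_k(x,M)+M'\sigma_k(x)\subset\Gamma_k(x,M+M'),\qquad\Gamma_k(x,M)-\Gamma_k(x,M)\subset2M\sigma_k(x).
\end{equation}
Put $\sigma_k(x,r)=\{P\in\sigma_k(x):|P|_{x,r}\le1\}$. The next property is Fefferman's Whitney convexity \cite{F2}.

\begin{lemma}\label{WC}
Let $P\in\sigma_k(x,r)$, and let $Q\in\Pc$ satisfy $|\partial^\al Q(x)|\le r^{-|\al|}$ for all $\al$. Then $J_x(PQ)\in C(k)\,\sigma_k(x,r)$.
\end{lemma}
\pf Clearly $|J_x(PQ)|_{x,r}\le C$, and the case $k=0$ follows from the Leibniz rule. To pass from $k$ to $k+1$, we need for each $y$ an element of $C(k+1)\sigma_k(y)$ within $C$ of $J_x(PQ)$ in the norm $\|\cdot\|_{x,y}$. If $d(x,y)\ge r$, take $0$. Otherwise choose $P'\in\sigma_k(y)$ with $\|P-P'\|_{x,y}\le1$. Then $|P'|_{y,r}\le C$, so the induction hypothesis applies to $J_y(P'Q)$. Write
$$
J_x(PQ)-J_y(P'Q)=[J_x(PQ)-J_y(PQ)]+J_y((P-P')Q).
$$
The first term has bounded norm because the $m$-th derivatives of $PQ$ are at most $C$ on $\BB(\ell(x),r)$. The second has bounded norm by the Leibniz rule.\bx

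\section{Extension at tame scales.}

In this section $1\le s\le m$ are arbitrary. A {\it solution on} an open set $U\subset\OA$ is a function $F\in C^m(U\cap\Om)$ with $J_\om F\in\Gamma_0(\om)$ for all $\om\in U\cap\DOA$.

The scheme of the proof, including the use of monotone sets of multi-indices, is Fefferman's \cite{F1}; see also \cite{FIL,CFIK}, and \cite{FS} for its adaptation to metric spaces in the Lipschitz case. We organize the induction by means of minors.

\subsection{Patching local solutions.}

\begin{lemma}\label{PATCH}
Let $U\subset\OA$ be open, let $0<a\le1$, and let $t:\OA\to[0,\infty)$ be $1$-Lipschitz and positive on $U\cap\Om$. Suppose that polynomials $P_y\in\Gamma_1(y,M)$ are given for $y\in U\cap\Om$, and that for each such $y$:

{\rm(i)} $(y,u)$ is $K$-tame for $u<t(y)$;

{\rm(ii)} there is a solution $F_y$ on $B(y,at(y))$ with $|\partial^\al(F_y-P_y)|\le Mt(y)^{m-|\al|}$ for $|\al|\le m$;

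{\rm(iii)} $|P_y-P_{y'}|_{y,t(y)}\le M$ whenever $y'\in U\cap\Om$ and $d(y,y')\le t(y)$.

\noindent Then there is a solution $F$ on $U$ such that
\begin{equation}\label{PEST}
|\partial^\al(F-P_y)(y)|\le C(a,K)\,M\,t(y)^{m-|\al|},\qquad y\in U\cap\Om,\quad|\al|\le m.
\end{equation}
\end{lemma}
\pf Constants here may depend on $a$ and $K$. For each dyadic cube $Q$ fix a smooth function $\varphi_Q\ge0$, compactly supported in $(2Q)^\circ$, equal to $1$ on $Q$, and satisfying $|\partial^\al\varphi_Q|\le C(\diam Q)^{-|\al|}$ for $|\al|\le m$.

For $y\in U\cap\Om$ choose a dyadic cube $Q\ni y$ with
$$
at(y)/(16K)<\diam Q\le at(y)/(8K),
$$
and let $V$ be the component of $\Om\cap(2Q)^\circ$ containing $y$. By (i),
$$
V\subset W(y,2\diam Q)\subset B(y,at(y)/4).
$$
List the distinct pairs so obtained as $(Q_i,V_i)$, and let $y_i$ be a point producing the $i$-th pair. The functions $\varphi_i=\varphi_{Q_i}{\bf 1}_{V_i}$ are smooth on $\Om$, and $\sum\varphi_i\ge1$ on $U\cap\Om$. On $V_i$ we have $|t-t(y_i)|\le t(y_i)/4$. Different components belonging to one cube are disjoint. Hence each point lies in at most $C$ of the sets $V_i$.

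The family is also finite near each $x\in U$ with $t(x)>0$, even if $x\in\DOA$. Indeed, the $V_i$ meeting $B(x,t(x)/2)$ come from finitely many cubes $Q$. For small $\rho$ and each such $Q$, the ball $\BB(\ell(x),\rho)$ either misses the support of $\varphi_Q$ or lies in $(2Q)^\circ$. In the second case the connected set $B(x,\rho)\cap\Om$ lies in a single component of $\Om\cap(2Q)^\circ$. Thus only finitely many $\varphi_i$ are nonzero on $B(x,\rho)\cap\Om$, and $x\in B(y_i,at(y_i))$ for each of them.

On $U\cap\Om$ put $\theta_i=\varphi_i/\sum_j\varphi_j$ and $F=\sum\theta_iF_{y_i}$. Then $|\partial^\al\theta_i|\le Ct^{-|\al|}$. For $y\in V_i\cap U$, (ii) and (iii) give $|\partial^\al(F_{y_i}-P_y)(y)|\le CMt(y)^{m-|\al|}$. Since $F-P_y=\sum\theta_i(F_{y_i}-P_y)$, we obtain \eqref{PEST}. In particular $F\in C^m(U\cap\Om)$.

Let $\om\in U\cap\DOA$. If $t(\om)>0$, take $P\in\Gamma_0(\om)$. Near $\om$ the sum $F-P=\sum\theta_i(F_{y_i}-P)$ is finite, and its derivatives of order less than $s$ tend to $0$ at $\om$. If $t(\om)=0$, then $t(y)\le d(y,\om)$. By \eqref{PEST} and the definition of $\Gamma_1$, the polynomial $J_yF$ is within $CM$ of $\Gamma_0(\om)$ in the norm $\|\cdot\|_{y,\om}$, and we let $y\to\om$. In both cases $J_\om F\in\Gamma_0(\om)$.\bx

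\subsection{Minors.}

For $\Ac\subset\Mc$ put $\nu(\Ac)=\sum_{\al\in\Ac}(m-|\al|)$. Call $\Ac$ {\it monotone} if $\al\in\Ac$ and $\al+\beta\in\Mc$ imply $\al+\beta\in\Ac$. For a compact convex symmetric set $\sigma\subset\Pc$, put $\Delta_\emptyset=1$ and
$$
\Delta_\Ac(\sigma;x,r)=\max\big\{\,\big|\det\big(c_\al(P_\beta;x,r)\big)_{\al,\beta\in\Ac}\big|:\ P_\beta\in\sigma\,\big\}.
$$
As a function of $r$, this is a constant multiple of $r^{-\nu(\Ac)}$. Finally, let
$$
\mu_k(\Ac;x,r)=\Delta_\Ac(\sigma_k(x,r);x,r).
$$
Note that $\mu_k\le D!$.

\begin{lemma}\label{MINOR}
{\rm(a)} If $\sigma\subset\sigma_k(x)$ and $\Bc$ maximizes $\Delta_\Bc(\sigma;x,r)$ among all subsets of $\Mc$, then $\mu_k(\Bc;x,r)\ge D^{-D}$.

{\rm(b)} If $\mu_k(\Ac;x,r)\ge\ve$, then $\mu_k(\Ac';x,r)\ge c(\ve,k)$ for some monotone $\Ac'$ with $\nu(\Ac')\ge\nu(\Ac)$.

{\rm(c)} If $\mu_{k+1}(\Ac;x,r)\ge\ve$ and $d(x,y)\le c(\ve)r$, then $\mu_k(\Ac;y,r)\ge\ve/2$.
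\end{lemma}
\pf (a) The maximum is at least $1$. Let the polynomials $P_\beta$ attain it. Form their linear combinations $Q_\al$, $\al\in\Bc$, with $c_\beta(Q_\al;x,r)=\delta_{\al\beta}$ for $\beta\in\Bc$. By Cramer's rule, the coefficients of these combinations and the remaining coordinates of the $Q_\al$ are quotients of minors by the maximal minor. They are therefore at most $1$ in absolute value. Hence $Q_\al/D\in\sigma_k(x,r)$.

(b) After a translation and a dilation, $\ell(x)=0$ and $r=1$. Consider any polynomials $P_\beta$, $\beta\in\Ac$, with $|P_\beta|_{0,1}\le1$ whose $\Ac$-minor is at least $\ve$ in absolute value. The polynomials
\begin{equation}\label{PROD}
J_0(w^\al P_\beta(w)),\qquad\al\in\Mc,\quad\beta\in\Ac,
\end{equation}
span an ideal $I$ for the product $J_0(PQ)$ on $\Pc$. Order $\Mc$ by degree, breaking ties lexicographically. Let $\Ac'$ be the set of lowest exponents of the nonzero elements of $I$. This set is monotone, and the coordinate projection $I\to\R^{\Ac'}$ is bijective. Moreover, $\#\{\al\in\Ac':|\al|\le j\}$ is the rank on $I$ of truncation to degree $j$. This rank is at least $\#\{\al\in\Ac:|\al|\le j\}$, since $I$ projects onto $\R^\Ac$. Summing over $0\le j<m$ gives $\nu(\Ac')\ge\nu(\Ac)$.

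Now take the largest absolute value of an $\Ac'$-minor formed from the polynomials \eqref{PROD}, over all monotone $\Ac'$ with $\nu(\Ac')\ge\nu(\Ac)$. We have shown that it is positive. It depends continuously on $(P_\beta)$, which ranges over a compact set, so it is at least $c(\ve)$. If $P_\beta\in\sigma_k(x,1)$, then the polynomials \eqref{PROD} lie in $C(k)\sigma_k(x,1)$ by Lemma \ref{WC}.

(c) Given $P_\beta\in\sigma_{k+1}(x,r)$, choose $P'_\beta\in\sigma_k(y)$ with $\|P_\beta-P'_\beta\|_{x,y}\le1$. By \eqref{MOVE}, the coordinates of $P'_\beta$ at $(y,r)$ differ from those of $P_\beta$ at $(x,r)$ by at most $Cd(x,y)/r$. Divide $P'_\beta$ by $1+Cd(x,y)/r$.\bx

\subsection{The local extension theorem.}

Put $k_0=2\nu(\Mc)+2\ge4$.

\begin{proposition}\label{LOCAL}
Let $x\in\Om$ and $r>0$. Suppose that $(y,u)$ is $K$-tame for all $y\in B(x,r)\cap\Om$ and $u<r$. Then for each $P\in\Gamma_{k_0}(x,M)$ there is a solution $F$ on $B(x,ar)$ with
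$$
|\partial^\al(F-P)|\le CMr^{m-|\al|},\qquad|\al|\le m.
$$
Here $a\in(0,1]$ and $C$ depend only on $m,n,K$.
\end{proposition}
\pf For $0\le\nu\le\nu(\Mc)+1$ put $k_\nu=k_0-2\nu$. We prove the following statement by downward induction on $\nu$.
\begin{quote}
{\it Let $\ve>0$. If, in addition, $\mu_{k_\nu}(\Ac;x,r)\ge\ve$ for some $\Ac$ with $\nu(\Ac)\ge\nu$, then the conclusion holds for all $P\in\Gamma_{k_\nu}(x,M)$, with constants depending also on $\ve$.}
\end{quote}
For $\nu=\nu(\Mc)+1$ this is vacuous. For $\nu=0$ and $\Ac=\emptyset$ it is the proposition. Assume it for $\nu+1$, and write $k=k_{\nu+1}$, so that $k_\nu=k+2$. By parts (b) and (c) of Lemma \ref{MINOR}, we may suppose that $\Ac$ is monotone and that, for a suitable $a\le1/2$,
\begin{equation}\label{BASIS}
\mu_{k+1}(\Ac;y,r)\ge c\qquad\text{for all }y\in U:=B(x,ar).
\end{equation}
We shall apply Lemma \ref{PATCH} on $U$.

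\smallskip
{\it Step 1: The polynomials.} For $y\in U\cap\Om$ take $P'\in\Gamma_{k+1}(y,M)$ with $\|P-P'\|_{x,y}\le M$. By \eqref{BASIS} and Cramer's rule, some element of $CM\sigma_{k+1}(y,r)$ has the same coordinates $c_\al(\cdot\,;y,r)$, $\al\in\Ac$, as $P-P'$. Adding it to $P'$, we obtain $P_y$ with
\begin{equation}\label{PY}
P_y\in\Gamma_{k+1}(y,CM),\qquad|P_y-P|_{y,r}\le CM,\qquad\partial^\al(P_y-P)\equiv0\quad(\al\in\Ac).
\end{equation}
The last identity holds at $y$ by construction, and then everywhere because $\Ac$ is monotone.

\smallskip
{\it Step 2: The scales.} Call a pair $(z,u)$ {\it bad} if $z\in U\cap\Om$, $u>\delta(z)$, and $\mu_k(\Bc;z,u)<D^{-D}$ whenever $\nu(\Bc)>\nu$. Put
$$
t(y)=\min\big\{r/2,\ \inf\{u+d(y,z):(z,u)\text{ is bad}\}\big\}.
$$
This function is $1$-Lipschitz, and $t\ge\min\{r/2,\delta\}$ on $\Om$. Condition (i) of Lemma \ref{PATCH} holds. For $y\in U\cap\Om$ the pair $(y,t(y)/2)$ is not bad. If $t(y)/2\le\delta(y)$, take $F_y=P_y$. Otherwise the induction hypothesis, with $\ve=D^{-D}$, applies to this pair and to $P_y$. This gives condition (ii).

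\smallskip
{\it Step 3: Compatibility.} Let $y,y'\in U\cap\Om$ and $d(y,y')\le t(y)$. If $t(y)=r/2$, condition (iii) follows from \eqref{PY}. Otherwise put $v=2t(y)<r$, and choose a bad pair $(z,u)$ with $u+d(y,z)\le v$. Write $\sigma=\sigma_k(z,r)$ and $\Delta_\Bc(\rho)=\Delta_\Bc(\sigma;z,\rho)$. We claim that
\begin{equation}\label{DOM}
\Delta_\Bc(\rho)\le C\Delta_\Ac(\rho)\qquad\text{for all }\Bc\subset\Mc\text{ and }u\le\rho\le r.
\end{equation}
For $\rho=r$ this follows from \eqref{BASIS}. By homogeneity it then holds for $\rho=u$ when $\nu(\Bc)\le\nu(\Ac)$. Since $(z,u)$ is bad, Lemma \ref{MINOR}(a) shows that a maximizer of $\Delta_\Bc(u)$ has $\nu(\Bc)\le\nu\le\nu(\Ac)$. So \eqref{DOM} holds for $\rho=u$ and all $\Bc$. The quotient $\Delta_\Bc(\rho)/\Delta_\Ac(\rho)$ is monotone in $\rho$, and the claim follows.

By the definition of refinement, there are elements of $\Gamma_k(z,CM)$ within $CM$ of $P_y$ and of $P_{y'}$ in the norm $|\cdot|_{z,v}$. Let $H$ be their difference. By \eqref{ADD} and \eqref{PY},
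$$
|H-(P_y-P_{y'})|_{z,v}\le CM,\qquad H\in CM\sigma,\qquad|c_\al(H;z,v)|\le CM\quad(\al\in\Ac).
$$
Let $\beta\notin\Ac$. Adjoin $H$ to polynomials attaining $\Delta_\Ac(v)$, and expand their $(\Ac\cup\{\beta\})$-minor along the column of $H$. This gives
$$
|c_\beta(H;z,v)|\,\Delta_\Ac(v)\le CM\Big(\Delta_{\Ac\cup\{\beta\}}(v)+\sum_{\al\in\Ac}\Delta_{(\Ac\cup\{\beta\})\setminus\{\al\}}(v)\Big).
$$
By \eqref{DOM}, $|H|_{z,v}\le CM$, and condition (iii) follows.

Lemma \ref{PATCH} now gives a solution on $U$. The required estimate follows from \eqref{PEST} and \eqref{PY}.\bx

\section{Every scale is rigid or tame.}

Let $P\tp$ be the homogeneous part of degree $m-1$ of $P\in\Pc$. For a homogeneous polynomial $H$, let $|H|$ be the largest absolute value of its coefficients. A pair $(y,u)$ with $y\in\Om$ is {\it $\Lambda$-rigid} if
$$
|P|_{y,u}\le\Lambda^m\big(1+|P\tp|/u\big)\qquad\text{for all }P\in\sigma_3(y).
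$$
Condition \eqref{RANGE} enters the proof of Theorem \ref{MAIN} only through the next result.

\begin{proposition}\label{DICH}
Assume \eqref{RANGE}. There are $\Lambda$ and $K$, depending only on $m$ and $n$, such that every pair $(y,u)$ is $\Lambda$-rigid or $K$-tame.
\end{proposition}

Both properties are invariant under translations and dilations, so we treat the pair $(0,1)$.

\subsection{Chords.}

A {\it $\kappa$-chord} with unit direction $e$ is a sequence $\om_1,\dots,\om_\kappa\in\DOA$ such that
$$
\ell(\om_{i+1})=\ell(\om_i)+h_ie,\qquad h_i=d(\om_i,\om_{i+1})>0.
$$

\begin{lemma}\label{CHORD}
Let $\kappa\in\{2,3\}$ and $m\le\kappa s+1$. For every $L\ge1$ there is $\Lambda=\Lambda(L,m,n)$ with the following property. If $(0,1)$ is not $\Lambda$-rigid, then there is a cap $\Sigma$ of radius $c$ on the unit sphere such that $B(0,L)$ contains no $\kappa$-chord with direction in $\Sigma$. The radius $c$ does not depend on $L$.
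\end{lemma}
\pf Let $\Lambda>1$. Dividing a polynomial that violates rigidity by $1+|P\tp|$, we get $P\in\sigma_3(0)$ with $|P\tp|\le1$ and $|P|_{0,1}>\Lambda^m$. Let $H_i$ be its homogeneous parts, and let $j$ maximize $\Lambda^j|H_j|$. Then $|H_j|>\Lambda$, so $j\le m-2$. Also $|H_i|\le|H_j|/\Lambda$ for $i>j$. On some cap $\Sigma$ of radius $c$ we have $|H_j(e)|\ge c|H_j|$. Hence, for large $\Lambda$,
\begin{equation}\label{BIG}
|\partial_e^jP|\ge\big(c-C(L)/\Lambda\big)|H_j|\ge c\Lambda/2\qquad\text{on }\BB(0,L),\quad e\in\Sigma.
\end{equation}

Suppose that $\om_1,\dots,\om_\kappa\in B(0,L)$ is a chord with direction $e\in\Sigma$. Choose successively $P_i\in\sigma_{3-i}(\om_i)$ with $\|P-P_1\|_{0,\om_1}\le1$ and $\|P_i-P_{i+1}\|_{\om_i,\om_{i+1}}\le1$. Fix a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. At the point $\ell(\om_i)+\tau e$, $0\le\tau\le h_i$, put
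$$
g=P_i+\chi(\tau/h_i)(P_{i+1}-P_i).
$$
There we have $|\partial_e^l(P_{i+1}-P_i)|\le Ch_i^{m-l}$. Thus $g$ is a smooth function on the segment $[\ell(\om_1),\ell(\om_\kappa)]$, and $|\partial_e^j(g-P)|\le C(L)$. It has at least $\kappa s\ge m-1\ge j+1$ zeros, counted with multiplicity. By Rolle's theorem $\partial_e^jg$ vanishes somewhere. For large $\Lambda$ this contradicts \eqref{BIG}.\bx

\subsection{Proof of Proposition \ref{DICH}.}

Take $\kappa=2$ if $m\le2s+1$, and $\kappa=3$ otherwise; in the second case $n=2$. Below we choose constants $\rho$ and $K$ depending only on $n$ and the radius of the cap. We then take $\Lambda$ from Lemma \ref{CHORD} with $L=K+\rho$.

Suppose that $(0,1)$ is neither $\Lambda$-rigid nor $K$-tame. Since $W=W(0,1)$ is connected, it contains points $y_i$ with $d(0,y_i)=2\rho i$ for $0\le i\le K/(2\rho)$. The balls $B(y_i,\rho)$ are disjoint and contain no $\kappa$-chord with direction in $\Sigma$. It suffices to bound their number independently of $K$.

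\smallskip
{\it The case $\kappa=2$.} Take $\rho=1$. For each $e\in\Sigma$, one of the two segments $[y_i,y_i\pm e)$ lies in $\Om$. Otherwise their first boundary points would define a $2$-chord. So the disjoint open sets $B(y_i,1)\cap\Om$ have volume at least $c$. They lie in $\BB(0,2)$, and hence there are at most $C$ of them.

\smallskip
{\it The case $\kappa=3$, $n=2$.} Choose four directions in $\Sigma$ whose lines make angles at least $c$ with each other. Choose $b$ so large that the rays issuing from $\BB(0,1)$ in these directions and their opposites meet the circle $\partial\BB(0,b)$ in eight disjoint arcs. Put $\rho=\rho_0+2b$, with $\rho_0$ fixed in Step 2. Let $d_W$ be the intrinsic metric of $W$, and let
$$
U_i=\{z\in W:d_W(y_i,z)<\rho_0\}.
$$
This set is open and connected. An {\it $e$-leaf} is a component of the intersection of $\Om$ with a line parallel to $e$. Call $e$ {\it short for $U_i$} if every $e$-leaf meeting $U_i$ lies in $\BB(0,b)$. Let $\pi_e$ be the linear coordinate orthogonal to $e$.

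\smallskip
{\it Step 1: If $e\in\Sigma$ is short for $U_i$, then points of $U_i$ with the same value of $\pi_e$ lie on one leaf.}
Let $Y$ be the set of $e$-leaves meeting $U_i$, with the quotient topology from $U_i$. Small translates of a compact segment in $\Om$ stay in $\Om$. Hence the quotient map is open, and $\pi_e:Y\to\R$ is a local homeomorphism.

We claim that $Y$ is Hausdorff. Two distinct leaves $I,I'$ that cannot be separated lie on one line, and there are leaves $I_j$ containing points that converge to a point of $I$ and points that converge to a point of $I'$. For any $z\in I$ and $z'\in I'$, the projections of $z$ and $z'$ to the line of $I_j$ then belong to $I_j$ for large $j$. Thus $d(z,z')=|z-z'|$. The two ends of $I$ and the far end of $I'$ therefore form a $3$-chord in $B(y_i,\rho)$, which is impossible.

So $Y$ is Hausdorff and path-connected, and any two of its points are joined by an arc. A locally injective continuous real function on an arc is strictly monotone. Hence $\pi_e$ is injective on $Y$.

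\smallskip
{\it Step 2: At most one of the four directions is short for $U_i$.}
Suppose that $e$ and $e'$ are both short. Join $y_i$ to $z\in U_i$ by a polygonal path in $W$ of length less than $\rho_0$. Every such path lies in $U_i$. If $\pi_e$ takes the same value at two points of the path, we may replace the part between them by a segment. By Step 1 and the convexity of $\BB(0,1)$, the new path lies in $W$, and it is no longer than the old one. Finitely many replacements make $\pi_e$ monotone along the path. Now do the same for $\pi_{e'}$; this keeps $\pi_e$ monotone. The final path has length at most
$$
C\big(|\pi_e(z-y_i)|+|\pi_{e'}(z-y_i)|\big)\le C_0,
$$
where $C_0$ does not depend on $\rho_0$. Take $\rho_0=C_0+1$. Then $U_i$ is both open and closed in $W$, so $U_i=W$. This is impossible as soon as there are two points $y_i$.

\smallskip
{\it Step 3: Counting.}
By Step 2 we can adjoin three segments of leaves to $U_i$ and obtain a path-connected set $T_i\subset B(y_i,\rho)\cap\Om$ which lies in the closed disc of radius $b$ and meets three of the eight arcs. The sets $T_i$ are disjoint.

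No two of them meet the same three arcs. Indeed, choose a point of $T_i$ on each of the three arcs. These points cut the circle into three intervals, each of which misses one of the arcs. Paths in a disc with alternating endpoints on the circle must cross, so any other $T_j$ meets at most one of these intervals. Thus there are at most $\binom83$ points $y_i$.\bx

\section{Proof of the Finiteness Principle.}

We use the following theorem.

\begin{theorem}[Fefferman and Shvartsman {\cite[Theorem 1.1]{FS}}]\label{FST}
Let $\Phi$ assign a nonempty compact convex subset of $\R^l$ to each point of a metric space. If $\Phi$ has a $\lambda$-Lipschitz selection on every subset with at most $2^l$ points, then it has a $C(l)\lambda$-Lipschitz selection on the whole space.
\end{theorem}

{\it Proof of Theorem \ref{MAIN}.} We may take $\lambda=1$. Let $p$ be the number obtained from $2^D$ by applying the map $j\mapsto j(D+1)+1$ a total of $k_0$ times. Fix $\om_0\in\DOA$, and define a $1$-Lipschitz function $R$ by
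$$
R(x)=1\ \text{ if }X=\CB^m(\Om),\qquad R(x)=1+d(x,\om_0)\ \text{ if }X=C^m(\Om).
$$

{\it Step 1: Compact constraints.} We claim that, for some $M=M(m,n)$, the sets
$$
G(x)=\{P\in\Gamma_0(x):|P|_{x,R(x)}\le M\}
$$
have an $M$-selection on every $S\subset\OA$ with $\#S\le p$. When $X=C^m(\Om)$ we allow ourselves first to subtract the data of a polynomial of $\Pc$ from $f$, which affects neither the hypothesis nor the conclusion.

Suppose first that $S\subset\DOA$. If $X=\CB^m(\Om)$, apply \eqref{TAYLOR} to the functions $F_E$, and Lemma \ref{WEAK} to the sets $\{P\in\Gamma_0(\om):|P|_{\om,1}\le1\}$.

If $X=C^m(\Om)$, the same argument gives $M$-selections of $\Gamma_0$ on all subsets of $\DOA$ with at most $(D+1)(p+1)$ points. Let $Z$ be the intersection of the linear spaces $\sigma_0(\om)$, $\om\in\DOA$. It equals the intersection over some set $E_0$ with $\#E_0\le D$. Let $K_S$ be the set of values at $\om_0$ of the $M$-selections of $\Gamma_0$ on $S\cup E_0\cup\{\om_0\}$. It is a closed polyhedron, invariant under translation by $Z$ and bounded modulo $Z$. Any $D+1$ of the sets $K_S$ intersect. By Helly's theorem in $\Pc/Z$ they have a common element, which we subtract. The selections can now be taken to vanish at $\om_0$, and then their values lie in $G$.

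For general $S$, start with a selection on $S\cap\DOA$ and add the other points one at a time. Let $x$ be the new point and $y$ a nearest old one. Put $P_x=P_y$ if $d(x,y)\le R(x)$. Put $P_x=0$ otherwise, or if there are no old points. In the first case $R(y)\le2R(x)$, and $d(y,z)\le2d(x,z)$ for every old $z$. In the second case $R(z)\le2d(x,z)$ for every old $z$. By \eqref{SCALE} and \eqref{MOVE}, each addition multiplies $M$ by at most $C$. This proves the claim.

\smallskip
{\it Step 2: The terms of top degree.} Let $G^*$ be the result of $k_0$ successive $M$-refinements of $G$. By Lemma \ref{HELLY}, it has an $M$-selection on each set of at most $2^D$ points. Apply Theorem \ref{FST} to the sets $\{P\tp:P\in G^*(y)\}$ on $(\Om,d)$. We obtain polynomials $P_y$, $y\in\Om$, with
\begin{equation}\label{TOP}
P_y\in\Gamma_{k_0}(y,M),\qquad|P_y|_{y,R(y)}\le M,\qquad|P_y\tp-P_{y'}\tp|\le Cd(y,y').
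\end{equation}

{\it Step 3: Patching.} Take $\Lambda$ and $K$ from Proposition \ref{DICH}, and put
$$
t(y)=\min\big\{R(y),\ \inf\{u+d(y,z):(z,u)\text{ is $\Lambda$-rigid and }u>\delta(z)\}\big\}.
$$
This function is $1$-Lipschitz, and $t\ge\min\{R,\delta\}$ on $\Om$. We check the conditions of Lemma \ref{PATCH} with $U=\OA$.

If $u<t(y)$, then $u\le\delta(y)$ or $(y,u)$ is not $\Lambda$-rigid. In either case $(y,u)$ is $K$-tame, which is (i). Since $t>t(y)/2$ on $B(y,t(y)/2)$, Proposition \ref{LOCAL} with $r=t(y)/2$ gives (ii).

For (iii), let $d(y,y')\le t(y)$. If $t(y)=R(y)$, use the second bound in \eqref{TOP} and the inequality $R(y')\le2R(y)$. Otherwise put $v=2t(y)$, and choose a rigid pair $(z,u)$ with $u+d(y,z)\le v$. As $k_0\ge4$, there are elements of $\Gamma_3(z,M)$ within $C$ of $P_y$ and of $P_{y'}$ in the norm $|\cdot|_{z,v}$. Their difference $H$ lies in $2M\sigma_3(z)$, and $|H\tp|\le Cv$ by \eqref{TOP}. Rigidity and \eqref{SCALE} give
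$$
|H|_{z,v}\le\frac uv\,|H|_{z,u}\le C\,\frac uv\Big(1+\frac vu\Big)\le C.
$$
Hence $|P_y-P_{y'}|_{y,t(y)}\le C$.

Lemma \ref{PATCH} produces a function $F$ with the data $f$ on $\DOA$ and $\|F\|_{C^m(\Om)}\le C$. If $X=\CB^m(\Om)$, then $t\le R=1$, and \eqref{PEST} and \eqref{TOP} bound the derivatives of lower order as well.\bx

{\it Proof of Theorem \ref{TAME}.} Steps 1 and 2 did not use \eqref{RANGE}. Repeat Step 3 with $t=R$.\bx

\begin{remark}
{\em The proof uses only the jets of $F_E$ at the points of $E$. Thus, under \eqref{RANGE}, the infimum of $\|F\|_{C^m(\Om)}$ over all $F$ with the data $f$ is comparable to
$$
\sup_{E\subset\DOA,\ \#E\le N}\ \ \min_{P_\om\in\Gamma_0(\om)}\ \ \max_{\om,\om'\in E}\ \|P_\om-P_{\om'}\|_{\om,\om'}.
$$
For each $E$ this is a linear program involving only $f$, $\ell$ and $d$ on $E$.}
\end{remark}

\begin{remark}
{\em We did not assume that $f$ is continuous. That assumption can also be removed from the theorem of \cite{S24} for $C^2(\Om)$, contrary to a remark made there, because $3\cdot2^{n-1}\ge n+2$. Fix $\om$, and choose $E_0\ni\om$ with $\#E_0\le n+1$ such that $\ell(E_0)$ and $\ell(\DOA)$ have the same affine hull. By \eqref{TAYLOR}, the affine functions $J_\om F_{E_0\cup\{\om'\}}$ are bounded on $\ell(E_0)$ uniformly in $\om'$. They are therefore uniformly Lipschitz on that hull, and \eqref{TAYLOR} gives $f(\om')\to f(\om)$ as $\om'\to\om$.}
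\end{remark}

\section{Failure of the Finiteness Principle in higher orders.}

Put $\kappa=3$ if $n=2$, and $\kappa=2$ if $n\ge3$. The failure of \eqref{RANGE} means that
$$
k:=m-\kappa s\ge2.
$$
We construct a thin corridor along the $x_1$-axis whose walls are zeros of a function $q$ close to $x_n^\kappa$. Functions of the form $q^sG$ have zero data on the walls, and their seminorms are governed by the $k$-th derivative of $G$. Folding the corridor many times at a point allows $G$ to behave like a spline with a knot there. A small dent in a wall prescribes one value of $G$.

In Sections 6.1--6.3 the integer $N$ is fixed, and constants may depend on $m,n,N$. We write $e_1,\dots,e_n$ for the standard basis.

\subsection{Splines.}

Let $L=(N+1)(D+1)$. The {\it nodes} are $1,\dots,L$, and the set of {\it knots} is
$$
T=\{j-\tfrac12:1\le j\le L,\ (N+1)\nmid j\}\ \cup\ \{j-\tfrac12:L<j\le L+k\}.
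$$
Exactly $L-D-1$ knots are smaller than $L$.

\begin{lemma}\label{SPL}
Let $Y$ be a set of at most $N$ nodes, and let $|a_j|\le1$ for $j\in Y$. There are numbers $c_\tau$, $\tau\in T$, with $|c_\tau|\le C$ such that
$$
\sum_\tau c_\tau(j-\tau)_+^{k-1}=a_j\quad(j\in Y),\qquad\sum_\tau c_\tau(x_1-\tau)^{k-1}\equiv0.
$$
\end{lemma}
\pf We use the Schoenberg--Whitney theorem \cite{SW}: for strictly increasing sequences $(j_i)$ and $(\tau_i)$ of equal finite length, the matrix $\big((j_i-\tau_l)_+^{k-1}\big)$ is invertible if $j_{i-k}<\tau_i<j_i$ for all $i$. The left inequality is omitted for $i\le k$.

Split $Y$ into maximal runs of consecutive integers. A run contains at most one multiple $j_0$ of $N+1$. To its elements $j\le j_0$ assign $j-\frac32$. To all other elements of $Y$ assign $j-\frac12$. The assigned numbers are strictly increasing and belong to $T$. Since $k\ge2$, they satisfy the Schoenberg--Whitney condition. So the first system can be solved using only these knots.

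The $k$ knots greater than $L$ do not affect that system, and their powers $(x_1-\tau)^{k-1}$ span the polynomials in $x_1$ of degree less than $k$. Use them to obtain the second identity. The bound on $c_\tau$ holds because there are finitely many sets $Y$.\bx

\subsection{The corridor.}

\begin{lemma}\label{COR}
Let $1/\eta\ge20$ be an integer. There are a bounded domain $\Dc\subset\{0<x_1<L+k\}$ and smooth functions $q$ and $\theta_\tau$, $\tau\in T$, on $\Dc$, bounded together with each of their derivatives, such that:

{\rm(a)} $\partial_n^\kappa q\equiv\kappa!$, and $q$ vanishes at all elements of $\partial^*\Dc$ with $0<x_1<L+k$.

{\rm(b)} $\theta_\tau=0$ for $x_1\le\tau-3\eta$, and $\theta_\tau=1$ for $x_1\ge\tau+3\eta$.

{\rm(c)} For each node $j$, the line $je_1+\R e_n$ meets $\Dc$ in a segment. Its closure $I_j$ contains $\kappa$ distinct zeros of $q$, including both ends. Near the upper end $z_j$, the function $q$ extends smoothly, $\partial_nq>0$, and $\Dc=\{q<0\}$.

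{\rm(d)} A piecewise smooth path $\Pi\subset\Dc$ runs through arcs $\Pi_\tau$ and crosses the segments $I_j$, in the order of the numbers $\tau$ and $j$. The arc $\Pi_\tau$ lies within $C\eta$ of $\tau e_1$ and has length at most $C/\eta$. The rest of $\Pi$ has length at most $C$. The segment $I_j$ lies within $\eta$ of $je_1$.

{\rm(e)} If $G=\sum_\tau c_\tau\theta_\tau\cdot(x_1-\tau)^{k-1}$, then $\|q^sG\|_{C^m(\Dc)}\le C\eta\max|c_\tau|$.

\noindent Near $x_1=0$ the domain is a possibly oblique cylinder over a convex base in $\{x_1=0\}$.
\end{lemma}
\pf Put $J=\eta^{-2}$. We first build a corridor that is folded $J$ times at each knot, and then flatten it.

\smallskip
{\it The case $n\ge3$.} Fix a smooth closed convex curve in the $(x_1,x_2)$-plane that contains the segment $[-e_1,e_1]$ and lies in $\BB(0,2)$. Place a copy of it, scaled by $\eta$, at each point $\tau e_1$. Let $\zeta(t)$ be the smooth unit speed curve that goes along the $x_1$-axis from $0$ to $(L+k)e_1$ and makes $J$ circuits of each copy on its way. Let ${\bf n}(t)$ be its unit normal in that plane. Let $\Dc$ consist of the points
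$$
\zeta(t)+te_n+v_2{\bf n}(t)+v_3e_3+\dots+v_ne_n,\qquad|v|<h,
$$
where $v=(v_2,\dots,v_n)$ and $t$ ranges over the open parameter interval. For small $h<\eta$ this parametrization is a diffeomorphism up to the boundary, since the term $te_n$ separates the circuits.

Put $q=|v|^2-h^2$. Locally $t$ and $v_2,\dots,v_{n-1}$ do not depend on $x_n$, while $v_n=x_n-t$. Hence $\partial_n^2q=2$. Let $\Pi$ follow the core $v=0$. Let $\theta_\tau$ be a function of $t$ that starts at $0$, increases by $1/J$ on each of the first $J$ passages over $[(\tau-\eta)e_1,(\tau+\eta)e_1]$, and is otherwise locally constant. On these passages $t-x_1$ is constant.

\smallskip
{\it The case $n=2$.} List the knots in increasing order, each repeated $J$ times, as $\tau_1,\dots,\tau_I$. Put
$$
b_0=0,\qquad b_{2l-1}=\tau_l+2\eta,\qquad b_{2l}=\tau_l-2\eta\quad(1\le l\le I),\qquad b_{2I+1}=L+k.
$$
For $0\le i\le2I$, the $i$-th {\it layer} is the part of the strip $i<x_2<i+1$ with $x_1$ between $b_i$ and $b_{i+1}$. We include its vertical sides, except those at $x_1=0$ and $x_1=L+k$. Fix a smooth $\phi:[0,1]\to[0,1]$, equal to $1$ near $0$ and vanishing exactly at $1$. For $1\le i\le2I$, join layers $i-1$ and $i$ by the {\it cap}
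$$
0<\xi<1,\quad|x_2-i|<\phi(\xi),\qquad\text{where }\xi=(-1)^{i+1}(x_1-b_i)/\eta.
$$
The layers and caps are disjoint, and their union is a serpentine domain $\Dc$. Define
$$
q=\begin{cases}(x_2-i)\big((x_2-i)^2-\phi(\xi)^2\big)&\text{on cap }i,\\[1mm]
(x_2-i)(x_2-i-1)\big(x_2-w_i(x_1)\big)&\text{on layer }i.\end{cases}
$$
Here $w_i$ is smooth and equals $i-1$ near $b_i$, $i+2$ near $b_{i+1}$, and $i+\frac12$ near each node between them. The two formulas agree near every junction. Let $\Pi$ run horizontally through the layers and turn in the caps. Let $\theta_\tau$ start at $0$, increase by $1/J$ in the direction of travel on each of the $J$ layers $2l-1$ with $\tau_l=\tau$, and be otherwise locally constant.

\smallskip
In both cases (a)--(c) hold. Using a fixed profile scaled by $\eta$ for each increase, we make $\theta_\tau$ locally a function of $x_1$ alone, with
$$
|\partial_1^l\theta_\tau|\le CJ^{-1}\eta^{-l}=C\eta^{2-l},\qquad1\le l\le k.
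$$
These derivatives are supported in $|x_1-\tau|\le3\eta$. By the Leibniz rule,
\begin{equation}\label{GK}
|\partial_1^kG|\le C\max|c_\tau|\sum_{l=1}^k\eta^{2-l}\eta^{l-1}\le C\eta\max|c_\tau|.
\end{equation}
Let $\Pi_\tau$ be the folded part of $\Pi$ at $\tau$. Since $J\eta=1/\eta$, the estimates in (d) hold for the projections to $\{x_n=0\}$.

\smallskip
{\it Flattening.} Write $x=(x',x_n)$, and apply the map $(x',x_n)\mapsto(x',\ve x_n)$ to $\Dc$ and $\Pi$. Transport the $\theta_\tau$, and replace $q$ by $\ve^\kappa q(x',x_n/\ve)$. This preserves (a)--(c) and \eqref{GK}, and gives (d) for small $\ve$.

The derivative $\partial^\al(q^s)$ is multiplied by $\ve^{\kappa s-\al_n}$. Also $\partial_n^{\kappa s}(q^s)$ is the constant $(\kappa s)!$, so its further derivatives vanish. Hence $\partial^\al(q^s)\to0$ uniformly as $\ve\to0$, for each $\al\ne\kappa se_n$. The bounds on the derivatives of $G$ do not depend on $\ve$. Since $m=\kappa s+k$, the Leibniz rule and \eqref{GK} give (e) for small $\ve$.\bx

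\subsection{Dents and boundary data.}

\begin{proposition}\label{ONE}
For each $\eta$ as above there are a domain $\Om_0\subset\Dc$, equal to $\Dc$ near $x_1=0$, and a function $F_0\in\CB^m(\Om_0)$ whose data $f$ have the following properties.

{\rm(i)} For each $E\subset\partial^*\Om_0$ with $\#E\le N$, some $F_E\in\CB^m(\Om_0)$ with $\|F_E\|_{C^m(\Om_0)}\le C\eta$ has the data $f$ on $E$. The $F_E$ belong to a finite family. They and $F_0$ vanish for $x_1<1/4$.

{\rm(ii)} If $F\in C^m(\Om_0)$ has the data $f$ at all boundary elements with $x_1>0$, then $\|F\|_{C^m(\Om_0)}\ge c$.
\end{proposition}
\pf {\it Step 1: The data.} Let $\Lc_j$ be the divided difference of order $\kappa s$ on $I_j$, taken at the zeros of $q$, with multiplicity $s+1$ at $z_j$ and $s$ at the others. Let $V\subset\R^L$ be spanned by the vectors
$$
(\Lc_jP)_{j=1}^L\quad(P\in\Pc),\qquad\big((j-\tau)_+^{k-1}\big)_{j=1}^L\quad(\tau\in T).
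$$
Then $\dim V\le D+(L-D-1)<L$. Choose a unit vector $(a_j)$ orthogonal to $V$.

Take balls $O_j$ centered at $z_j$, of radius less than $1/8$, in which the description in Lemma \ref{COR}(c) is valid. Take them small enough to miss $\Pi$ and the other zeros of $q$ on $I_j$. Let $\chi_j\ge0$ be smooth, compactly supported in $O_j$, and equal to $1$ near $z_j$. For small $\ve'>0$ put
$$
p=m-s+\tfrac12,\qquad\psi_j(x)=\chi_j(x)|x-z_j|^p,\qquad q_j=q+\ve'\psi_j.
$$
Remove from $\Dc$ the sets $\{x\in O_j:q_j(x)\ge0\}$. If $n=2$, remove also the middle zero of $q$ on each $I_j$. Call the result $\Om_0$. For small $\ve'$ it is a domain. In $O_j$ we have $\partial_nq_j>0$, and the new wall is a $C^1$ graph through $z_j$. All $\kappa$ zeros of $q$ on $I_j$ are now boundary points, and the rest of $I_j$ lies in $\Om_0$.

Let $g$ be a smooth function on $\R$, equal to $a_j$ within $1/8$ of each node $j$, and to $0$ at distance at least $1/4$ from the nodes. Put $F_0=q^sg(x_1)$. Its data vanish outside the balls $O_j$.

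\smallskip
{\it Step 2: Proof of} (i). Let $Y$ be the set of nodes $j$ for which $\ell(E)$ meets $O_j$. Take the $c_\tau$ from Lemma \ref{SPL}, and form $G$ as in Lemma \ref{COR}(e). Then $G$ vanishes within $1/4$ of both ends of the corridor, and $G(z_j)=a_j$ for $j\in Y$. Put
$$
F_E=q^sG+\sum_{j\in Y}(q_j^s-q^s)(G-a_j).
$$
Outside the balls $O_j$ this function has zero data. In $O_j$, $j\in Y$, it equals $F_0+q_j^s(G-a_j)$. As $p>s$, the function $q_j$ is of class $C^s$, and it vanishes on the new wall. So $F_E$ has the data $f$ on $E$.

The $j$-th summand is a linear combination of the functions
$$
(\ve')^l\psi_j^l\,q^{s-l}(G-a_j),\qquad1\le l\le s.
$$
Both $q$ and $G-a_j$ are smooth and vanish at $z_j$. Hence the $m$-th derivatives of such a function are $O(\ve'|x-z_j|^{lp+s-l+1-m})$, and the exponent is at least $p+s-m=1/2$. There are finitely many sets $Y$. So Lemma \ref{COR}(e) gives $\|F_E\|_{C^m(\Om_0)}\le C\eta$ once $\ve'$ is small enough.

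\smallskip
{\it Step 3: The dents force $\Lc_jF=a_j$.} Let $F$ be as in (ii), and put $H=F-a_jq^s$. This function has zero data near $I_j$, and its restriction to $I_j$ is of class $C^{m-1}$. Near $z_j$ the intrinsic and Euclidean metrics are comparable. Therefore \eqref{TAYLOR} gives, up to the wall,
$$
\partial_n^{s-1}H(x)=S(x)+O(|x-z_j|^{p+1/2}),\qquad S=\partial_n^{s-1}J_{z_j}H.
$$
For small $t\ge0$, let $x(t)$ and $\tilde x(t)$ be the points near $z_j$ on the old and new walls that lie over $(j+t)e_1$. The curve $x(t)$ is smooth. The equation $q_j(\tilde x(t))=0$ gives $\tilde x(t)=x(t)-(b+o(1))t^pe_n$ with $b>0$. Since $\partial_n^{s-1}H$ vanishes at $\tilde x(t)$,
$$
S(x(t))=b\,\partial_nS(z_j)\,t^p+o(t^p).
$$
The left side is smooth in $t$, and $p$ is not an integer. Hence $\partial_n^sH(z_j)=\partial_nS(z_j)=0$. Together with the zero data of $H$, this gives $\Lc_jH=0$. On $I_j$ the function $q^s$ is a monic polynomial in $x_n$ of degree $\kappa s$. Thus $\Lc_jF=a_j$.

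\smallskip
{\it Step 4: Proof of} (ii). Let $P$ be the jet of $F$ at the starting point of $\Pi$. Put $A=\|F\|_{C^m(\Om_0)}$ and
$$
u=\partial_n^{\kappa s}(F-P)/(\kappa s)!.
$$
The $k$-th derivatives of $u$ are bounded by $A$, and those of lower order vanish at the starting point. By the mean value theorem for divided differences, $a_j-\Lc_jP=u(\xi_j)$ for some $\xi_j\in I_j$.

Apply \eqref{PATH} to $u$, with $k$ in place of $m$, along $\Pi$ as far as $I_j$ and then along $I_j$ to $\xi_j$. By continuity of the jets, the formula remains valid if this path meets a removed point or an end of $I_j$. We get
$$
u(\xi_j)=\sum_{|\beta|=k-1}\frac1{\beta!}\int(\xi_j-w)^\beta\,\langle\nabla\partial^\beta u(w),dw\rangle.
$$
On an arc $\Pi_\tau$ with $\tau<j$ we have $\xi_j-w=(j-\tau)e_1+O(\eta)$, and the length of the arc is at most $C/\eta$. Its contribution is therefore $B_\tau(j-\tau)^{k-1}+O(A)$, where
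$$
B_\tau=\frac1{(k-1)!}\int_{\Pi_\tau}\langle\nabla\partial_1^{k-1}u(w),dw\rangle
$$
does not depend on $j$. The rest of the path contributes $O(A)$. The implied constants do not depend on $\eta$. Consequently
$$
\Big|a_j-\Lc_jP-\sum_\tau B_\tau(j-\tau)_+^{k-1}\Big|\le CA,\qquad1\le j\le L.
$$
The vector $(a_j)$ is at distance $1$ from $V$, so $A\ge c$.\bx

\subsection{Proof of Theorem \ref{NEG}.}

For $i=1,2,\dots$ apply Proposition \ref{ONE} with $N=i$. Choose $\eta$ small and multiply all the functions by a constant. We obtain a domain $\Om_i$ and functions $F_{0,i}$, $F_{E,i}$ with $\|F_{E,i}\|_{C^m(\Om_i)}\le2^{-i-1}$, for which the lower bound in (ii) is at least $i$.

The dilation $F\mapsto r^mF(\cdot/r)$ preserves the $C^m$-seminorm, and for small $r$ it makes the derivatives of lower order small. So we may also assume that
$$
\|F_{E,i}\|_{\CB^m(\Om_i)}\le2^{-i},\qquad\|F_{0,i}\|_{\CB^{m-1}(\Om_i)}\le2^{-i},\qquad\diam\Om_i\le4^{-i}.
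$$
Translate the $\Om_i$ parallel to $\{x_1=0\}$ so that their closures are disjoint and their bases lie inside a face of the cube $(-2,0)\times(-1,1)^{n-1}$. Let $\Om$ be the union of this cube, the domains $\Om_i$, and their relatively open bases. It is a bounded domain.

The function equal to $F_{0,i}$ on each $\Om_i$ and to $0$ elsewhere belongs to $\CB^{m-1}(\Om)$. Since $s\le m-1$, it has continuous data $f$ of order $s$. These vanish at the boundary elements with $x_1\le0$. Every other element of $\DOA$ is a boundary element of exactly one $\Om_i$.

Let $\#E\le N$, and let $E_i$ be the set of elements of $E$ with $x_1>0$ that belong to $\Om_i$. Define $F_E$ to be $F_{0,i}$ on $\Om_i$ for $i<N$, to be $F_{E_i,i}$ on $\Om_i$ for $i\ge N$, and to be $0$ elsewhere. This function has the data $f$ on $E$, and its $\CB^m(\Om)$-norm is bounded independently of $E$. This proves (i).

If $F\in C^m(\Om)$ had the data $f$ on $\DOA$, its restriction to $\Om_i$ would have seminorm at least $i$ for every $i$. This is impossible, and (ii) follows.\bx

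\end{document}
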